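\documentclass[prl,aps,nofootinbib,notitlepage,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{txfonts}
\usepackage{dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\tr}{{\rm tr}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}

\begin{document}
\title{Confining Non-Gaussian Features in Continuous-Variable Graph States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum computation with continuous-variable graph states calls for non-Gaussian features at chosen vertices. One added or subtracted photon is known to be felt up to two steps away in an ideal graph state, whereas its range in the approximate graph states of linear optics was left open. In this letter we bound the range of every heralded operation, on any set of vertices, in both families. In ideal states, quantum non-Gaussianity travels a single step. In approximate states with equally squeezed inputs, the disturbance decays exponentially, at an optimal rate that does not depend on the squeezing, and Wigner negativity stays within $\Delta+1$ steps on any graph of maximal degree $\Delta$. We also prove that locality cannot be invoked photon by photon: after extensively many subtractions, one further photon can have infinite range.
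\end{abstract}

\maketitle

Light is one of the few platforms on which very large entangled states can be produced on demand. In the regime of {\em continuous variables} (CV), squeezed modes are combined into graph states, the resource for measurement-based quantum computation \cite{Menicucci06,Gu09}. Two-dimensional examples with thousands of modes have been realised \cite{Asavanant19,Larsen19}.

These states are Gaussian, and a classical computer can imitate any experiment in which all Wigner functions stay positive \cite{Mari12}. In practice, negativity is supplied by heralded operations such as mode-selective photon subtraction, which has been demonstrated on small graph states \cite{Ra20}. Since heralding is a post-selection, it also changes vertices that were never touched. To design a non-Gaussian graph state, one must know how far this change reaches.

Walschaers, Sarkar, Parigi, and Treps \cite{W18} answered this question for one photon added to or subtracted from an {\em ideal} graph state, built with $C_Z$ gates: nothing changes beyond two steps. They noted that this fails for the {\em approximate} graph states of linear optics, for which they gave no bound, and they asked why nearest-neighbour gates should lead to a range of two. Later work treated repeated subtraction in one vertex of an ideal state \cite{W21}. It was also shown that negativity can be heralded in a remote set of modes only if that set steers the operated one \cite{WT20,WPT20}, which limits the number of parties that can receive it \cite{Chakrabarty26}. These criteria do not provide a distance. Here we bound the range of {\em arbitrary} heralded operations in both families of states, with constants that depend neither on the squeezing nor on the number of vertices involved. For ideal states, we reduce the range of quantum non-Gaussianity from two steps to one. For approximate states, we find the optimal exponential decay of the disturbance and a strictly {\em finite} range for Wigner negativity. Finally, we show that overlapping subtractions can cooperate to produce an effect of infinite range.\\

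We first fix the setting. There are $m$ modes, with quadratures $\hat x_j=\hat a_j+\hat a_j^\dag$ and $\hat p_j=i(\hat a_j^\dag-\hat a_j)$, which form the vertices of a graph with real symmetric adjacency matrix $\cA$. Weighted edges are allowed, and $\Lambda$ denotes an upper bound on the operator norm $\norm{\cA}$. For an unweighted graph of maximal degree $\Delta$ one may take $\Lambda=\Delta$. We write $N(\cX)$ for the neighbours of a set $\cX$ that lie outside $\cX$.

The ideal graph state is obtained by applying the gates $\exp(i\cA_{jk}\hat x_j\hat x_k/2)$, one per edge, to independent squeezed modes with $\<\hat x_j^2\>=s_j$. The approximate graph state is obtained by sending modes with a common squeezing $s=\ee^{2r}>1$ through an interferometer \cite{vanLoock07,Ferrini15}:\footnote{The general solution of \cite{Ferrini15} is $UO$, with $O$ real orthogonal, and $O$ leaves equally squeezed inputs invariant. For unequal inputs no bound in terms of the graph alone can hold for all $O$: even for $\cA=0$, a balanced beamsplitter $O$ correlates two disconnected vertices. The bounds (\ref{eq:trace}--\ref{eq:wigner}) below still apply.}
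\begin{equation}\label{eq:approx}
\begin{split}
\hat a_j&=\sum_l U_{jl}\big(\hat b_l\cosh r+\hat b_l^\dag\sinh r\big),\\
U&=R(\mathds{1}+i\cA),\qquad R=(\mathds{1}+\cA^2)^{-1/2}.
\end{split}
\end{equation}
Here $U$ is unitary and symmetric, and the state $\psi$ is the vacuum of the modes $\hat b_l$.

A {\em heralded operation} on a set of vertices $\cS$ is any map $\rho\mapsto\rho'=\sum_\alpha K_\alpha\rho K_\alpha^\dag/p_{\rm s}$ whose Kraus operators act on $\cS$. Its effect is $E=\sum_\alpha K_\alpha^\dag K_\alpha\leqslant\mathds{1}$, and its success probability is $p_{\rm s}=\tr(\rho E)$. We also consider {\em $n$-photon operations} $\rho'\propto K\rho K^\dag$, where $K$ is a product of $n$ creation or annihilation operators, each in an arbitrary superposition of the vertices of $\cS$. We observe a disjoint set $\cV$, at graph distance $d$ from $\cS$, and compare its reduced states $\rho_\cV$ and $\rho'_\cV$ before and after the operation. To this end we use the trace distance $D=\frac12\norm{\rho'_\cV-\rho_\cV}_1$, the relative entropy $S(\rho'_\cV\|\rho_\cV)$, and the Wigner function $W'_\cV$ of $\rho'_\cV$.\\

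Our first step is to reduce the problem to a single number. This part holds for every Gaussian state of zero mean, with covariance matrix $V$ and symplectic form $\Omega$. After adding ancillas if necessary, the state is a pure vector $\psi$, the vacuum of some modes $\hat b_l$. As in the theory of the stellar rank \cite{Chabaud20}, we describe the operation through the quanta that it creates on top of $\psi$. Write $\hat b^\dag(h)=\sum_lh_l\hat b_l^\dag$. A complex linear combination $\hat L_u$ of quadratures, with coefficient vector $u$, creates one quantum:
\begin{equation}\label{eq:h}
\hat L_u\psi=\hat b^\dag(h_u)\psi,\qquad (h_u,h_{u'})=u^\dag(V+i\Omega)u'.
\end{equation}
For real $u$ we have $\hat L_u=\hat b^\dag(h_u)+\hat b(h_u)$. Let $\cH_\cX$ be the complex space of all $h_u$ with $u$ supported on $\cX$, and $P_\cX$ the projector on it. We define
\begin{equation}\label{eq:eta}
\eta=\norm{P_\cV P_\cS}^2=\sup_{f\in\cH_\cS,\,g\in\cH_\cV}\frac{\abs{(f,g)}^2}{\norm{f}^2\norm{g}^2}.
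\end{equation}
This is the square of the quantum maximal correlation, which Beigi and Rahimi-Keshari showed to be attained on linear operators for Gaussian states \cite{Beigi23}. We need only the definition (\ref{eq:eta}).

The quadratures of a set $\cX$ involve only $\hat b$-modes in $\cH_\cX$, and this has two consequences. An operation on $\cS$ leaves all modes orthogonal to $\cH_\cS$ in the vacuum. Moreover, $\rho'_\cV$ is the image of the state $\sigma$ of the modes in $\cH_\cV$ under a fixed channel, which maps their vacuum $|0\>$ to $\rho_\cV$. Thus $\cV$ receives the heralded quanta through a {\em loss channel} of transmission at most $\eta$. We draw three conclusions.

Consider first an $n$-photon operation. The vector $K\psi$ has definite parity and contains at most $n$ quanta, all in $\cH_\cS$. Let $\hat N$ count the quanta in $\cH_\cV$. In each sector of fixed particle number, $\hat N$ is the sum of $P_\cV$ over all particles, and $\hat N(\hat N-1)$ is the sum of $P_\cV\otimes P_\cV$ over all ordered pairs. Since $P_\cS P_\cV P_\cS\leqslant\eta$, we find $\<\hat N\>\leqslant n\eta$ and $\<\hat N(\hat N-1)\>\leqslant n(n-1)\eta^2$. Let $Q_k$ project on $\hat N\geqslant k$, and decompose
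\begin{equation*}
\begin{split}
\sigma-|0\>\<0|={}&Q_1\sigma Q_1-\tr(Q_1\sigma)\,|0\>\<0|\\
&+\big(Q_1\sigma|0\>\<0|+{\rm h.c.}\big).
\end{split}
\end{equation*}
Because $\sigma$ commutes with parity, $Q_1\sigma|0\>=Q_2\sigma|0\>$, and the norm of this vector is at most $[\tr(Q_2\sigma)]^{1/2}$. Channels contract the trace distance, so that
\begin{equation}\label{eq:trace}
D\leqslant\<\hat N\>+\sqrt{\<\hat N(\hat N-1)\>/2}\leqslant 2n\eta,
\end{equation}
and $D\leqslant\eta$ for a single photon.

Next, consider an arbitrary heralded operation, which may create any number of quanta. If $\eta=0$, then $\cS$ and $\cV$ are in a product state and nothing changes. Otherwise, put $k=\lfloor1/\eta\rfloor$. We form a covariance matrix $\tilde V$ for $\cS$ and $k$ copies $\cV_1,\dots,\cV_k$ of $\cV$, in which each pair $\cS\cV_i$ has the original covariances and different copies are {\em uncorrelated}. Let $\tilde u$ have components $u_0$ on $\cS$ and $u_i$ on $\cV_i$, and abbreviate $h_i=h_{u_i}$. From (\ref{eq:h}) and (\ref{eq:eta}),
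\begin{equation*}
\tilde u^\dag(\tilde V+i\Omega)\tilde u\geqslant\sum_{i=0}^k\norm{h_i}^2-2\sqrt\eta\,\norm{h_0}\sum_{i=1}^k\norm{h_i}\geqslant0,
\end{equation*}
where the last step uses the Cauchy--Schwarz inequality and $k\eta\leqslant1$. Hence $\tilde V$ describes a Gaussian state $\tau$, whose marginal on the copies is $\rho_\cV^{\otimes k}$. Heralding on $\cS$ leaves the copies in the state $\omega=\tr_\cS(E\tau)/p_{\rm s}$, and each marginal of $\omega$ equals $\rho'_\cV$. From $E\leqslant\mathds{1}$ we get $\omega\leqslant\rho_\cV^{\otimes k}/p_{\rm s}$, and thus $S(\omega\|\rho_\cV^{\otimes k})\leqslant\ln(1/p_{\rm s})$. The relative entropy with respect to a product state is at least the sum of those of the marginals \cite{OhyaPetz}. Therefore
\begin{equation}\label{eq:entropy}
S(\rho'_\cV\|\rho_\cV)\leqslant\frac{\ln(1/p_{\rm s})}{\lfloor1/\eta\rfloor}.
\end{equation}
This is a quantum counterpart of classical strong data-processing inequalities \cite{AG76}. The construction of $\tau$ is a variant of Gaussian extendibility \cite{Lami19,Ahmed26}, in which we also require the copies to be independent.

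Finally, take any operation of either kind. For real $u$ on $\cV$, we split $h_u$ into $g_u=P_\cS h_u$ and a remainder that belongs to modes in the vacuum. The characteristic function of $\rho'_\cV$ is then
\begin{equation*}
\big\<\ee^{i\hat L_u}\big\>=\big\<\ee^{i\hat b(g_u)}\ee^{i\hat b^\dag(g_u)}\big\>\,
\exp\Big(\norm{g_u}^2-\tfrac12\norm{h_u}^2\Big).
\end{equation*}
The first factor is antinormally ordered, so it is the Fourier transform of a linear image of a Husimi function \cite{Cahill69}. Since $\norm{g_u}^2\leqslant\eta\norm{h_u}^2$, the second is the Fourier transform of a (possibly degenerate) Gaussian distribution when $\eta\leqslant1/2$. In that case $W'_\cV$ is a convolution of probability distributions:
\begin{equation}\label{eq:wigner}
\eta\leqslant1/2\implies W'_\cV\geqslant0.
\end{equation}
This is the familiar threshold of $50\%$ loss, which also underlies the steering criteria of \cite{WPT20,Chakrabarty26}.\\

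We now come to the central step, which is to bound $\eta$ by the geometry of the graph. Let $e_j$ be the standard basis vectors. According to (\ref{eq:approx}), $\hat a_j$ and $\hat a_j^\dag$ create quanta in the modes $Ue_j$ and $U^\dag e_j$, respectively. For the approximate graph state it follows that
\begin{equation}\label{eq:span}
\cH_\cX=R\;{\rm span}\{e_j,\cA e_j\mid j\in\cX\}.
\end{equation}
The squeezing has dropped out. Any $f\in\cH_\cS$ and $g\in\cH_\cV$ can be written as $f=Rw$ and $g=Rw'$, where $w$ is supported on $\cS\cup N(\cS)$ and $w'$ on $\cV\cup N(\cV)$. These supports are at least $d-2$ steps apart, so $(w,q(\cA)w')=0$ for every polynomial $q$ of degree at most $d-3$.

For $d\geqslant3$, put $\ell=\lfloor(d-1)/2\rfloor$ and
\begin{equation*}
C(\lambda)=\frac{T_{2\ell}(\lambda/\Lambda)}{T_{2\ell}(i/\Lambda)},
\end{equation*}
with $T_{2\ell}$ the Chebyshev polynomial. Since $C(\pm i)=1$, we have $1-C(\lambda)=(1+\lambda^2)q(\lambda)$, with $q$ of degree $2\ell-2\leqslant d-3$. The factor $\mathds{1}+\cA^2$ cancels the two factors $R$, and we obtain
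\begin{equation}\label{eq:cheb}
(f,g)=(f,C(\cA)g)+(w,q(\cA)w')=(f,C(\cA)g).
\end{equation}
On $[-\Lambda,\Lambda]$ the numerator of $C$ is bounded by one. If we set $\sinh\kappa=1/\Lambda$, the denominator has modulus $\cosh(2\ell\kappa)$. Hence
\begin{equation}\label{eq:etad}
\eta\leqslant\eta_d\equiv\frac{1}{\cosh^2(2\ell\kappa)}\leqslant4\ee^{-2\kappa(d-2)},
\end{equation}
which holds trivially for $d\leqslant2$, where $\ell=0$. Chebyshev polynomials are a classical tool for such decay estimates \cite{Demko84}, and have been applied to harmonic lattices \cite{Cramer06} and to frustration-free ground states \cite{Gosset16}. In (\ref{eq:cheb}) they bound the {\em angle} between the two spaces directly, so that no prefactor involving the squeezing or the sizes of $\cS$ and $\cV$ appears.

By convexity of $T_\ell$ on $[1,\infty)$, we have $\cosh(2\ell\kappa)=T_\ell(1+2/\Lambda^2)\geqslant1+2\ell^2/\Lambda^2$. Thus $\eta_d\leqslant4/9$ as soon as $\ell\geqslant\Lambda/2$. Together with (\ref{eq:trace}--\ref{eq:wigner}), this gives our main result. For every approximate graph state, and all sets $\cS$ and $\cV$ at distance $d$,
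\begin{subequations}\label{eq:Main}
\begin{align}
&D\leqslant2n\,\eta_d&&\text{($n$ photons)},\label{eq:MainA}\\
&S(\rho'_\cV\|\rho_\cV)\leqslant\frac{\ln(1/p_{\rm s})}{\lfloor1/\eta_d\rfloor}&&\text{(any operation)},\label{eq:MainB}\\
&d>2\lceil\Lambda/2\rceil\implies W'_\cV\geqslant0&&\text{(any operation)}.\label{eq:MainC}
\end{align}
\end{subequations}
In words, {\em the effect of a heralded operation decays exponentially along the graph, and the Wigner negativity that it creates has a finite range, whatever the squeezing and however unlikely the heralding event.}\footnote{The result survives loss, or any other displacement-free Gaussian noise that acts independently on each vertex before the operation. Dilating the noise adds mutually orthogonal ancilla modes to $\cH_\cS$ and $\cH_\cV$, and local Gaussian unitaries preserve these spaces. Discarding the ancillas can only shrink them, so $\eta$ does not increase.} Note that $\cV$ may consist of {\em all} vertices at distance $d$ or more. Negativity is confined to two steps on a chain, four on a square lattice, and six on a triangular lattice. On a chain, $\eta_9=4/2209$, so one subtracted photon changes the joint state of everything beyond eight steps by less than $0.2\%$.\\

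For ideal graph states we can say more. Suppose that $d\geqslant2$, so that $\cB=N(\cV)$ is disjoint from $\cS$. The gates commute with each other, and we sort them into those inside $\cV$, those outside $\cV$, and those between $\cV$ and $\cB$. The first group prepares the Gaussian graph state $\gamma_\cV$ of the subgraph induced on $\cV$. The last group is the unitary $Z(\hat x_\cB)$, where $Z(y)=\exp(i\hat x_\cV^t\cA_{\cV\cB}\,y/2)$ is a displacement of $\cV$. Neither group touches $\cS$, so the heralded operation may be performed before them. Tracing out the complement of $\cV$ in the eigenbasis of the amplitude quadratures then yields
\begin{equation}\label{eq:ideal}
d\geqslant2\implies\rho'_\cV=\int\mu'({\rm d}y)\,Z(y)\,\gamma_\cV\,Z(y)^\dag,
\end{equation}
where $\mu'$ is the probability distribution of $\hat x_\cB$ after heralding. The state $\rho'_\cV$ is a mixture of Gaussian states, and in particular its Wigner function is positive. Hence, {\em in an ideal graph state, quantum non-Gaussianity spreads over a single step.} This is optimal, because a single edge gives a two-mode squeezed vacuum up to local Gaussian unitaries, from which a squeezed single photon can be heralded.

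If $d\geqslant3$, the gates that touch $\cB$ commute with both the operation and $\hat x_\cB$. Then $\mu'$ is the input distribution, and $\rho'_\cV=\rho_\cV$. This recovers the two-step rule of \cite{W18}, for arbitrary operations and also for mixed input modes. It also answers the question raised there about the second step. The heralding event carries information on the amplitudes of the neighbours of $\cS$, and these amplitudes act on the next layer as classical random displacements. The second step is a Bayesian update of their distribution.\\

Three examples show how sharp the bounds for approximate states are. First, the constant $\eta_d$ cannot be improved for any $d\geqslant3$. Take a ring of $4\ell$ vertices with edge weights $\Lambda/2$. On this ring $T_{2\ell}(\cA/\Lambda)$ is the shift by $2\ell$ sites, which maps $e_{2\ell}$ to $e_0$. The identity (\ref{eq:cheb}) applies to $f=Re_0$ and $g=Re_{2\ell}$, and gives $\abs{(f,g)}=\norm{f}\norm{g}/\cosh(2\ell\kappa)$. Now attach one vertex to site $0$ and one to site $2\ell$, by edges of weight $\epsilon$, and call them $\cS$ and $\cV$. They are $2\ell+2$ steps apart, and by (\ref{eq:span}) we have $Re_0\in\cH_\cS$ and $Re_{2\ell}\in\cH_\cV$. Letting $\epsilon\to0$, with the weights rescaled to keep $\norm{\cA}=\Lambda$, we conclude that $\eta_d$ is the {\em supremum} of $\eta$ over all weighted graphs with $\norm{\cA}\leqslant\Lambda$ and all sets at least $d$ steps apart.

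Second, a single photon already attains the decay rate in (\ref{eq:MainA}). Consider a chain with weights $\Lambda/2$, in the limit of infinite length. A Fourier transform of $U^2=2(\mathds{1}-i\cA)^{-1}-\mathds{1}$ gives
\begin{equation}\label{eq:chain}
\abs{(U^2)_{jk}}^2=\frac{4\ee^{-2\kappa d}}{1+\Lambda^2},\qquad d=\abs{j-k}\geqslant1.
\end{equation}
Subtraction in vertex $j$ prepares $\hat b^\dag(Ue_j)\psi$. The quadrature $\hat x_k$ corresponds to the vector $h=Ue_k\sinh r+U^\dag e_k\cosh r$, with $\norm{h}\leqslant\ee^{r}$. Its characteristic function changes from $\ee^{-\xi/2}$ to $(1-t\xi)\ee^{-\xi/2}$, where $\xi=\lambda^2\norm{h}^2$ for the argument $\lambda$, and
\begin{equation*}
t=\frac{\abs{(Ue_j,h)}^2}{\norm{h}^2}\geqslant\frac{\cosh^2r}{\ee^{2r}}\abs{(U^2)_{jk}}^2\geqslant\frac{\ee^{-2\kappa d}}{1+\Lambda^2}.
\end{equation*}
The change at $\xi=2$ is $2t/\ee$, and it cannot exceed $2D$. For $\cV=\{k\}$ we therefore have
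\begin{equation}\label{eq:twosided}
\frac{\ee^{-2\kappa d}}{\ee\,(1+\Lambda^2)}\leqslant D\leqslant4\ee^{-2\kappa(d-2)}.
\end{equation}
The excess kurtosis of $\hat x_k$ equals $-12t^2/(1+2t)^2$, so every vertex $k\neq j$ becomes non-Gaussian. Both sides of (\ref{eq:twosided}) are independent of $s$. Consequently, {\em the two-step rule is not recovered even at infinite squeezing}, where approximate and ideal states obey the same nullifier relations.

Third, the radius in (\ref{eq:MainC}) must grow linearly with $\Lambda$. From (\ref{eq:approx}), $\psi$ is proportional to $\exp[\frac12\tanh r\sum_{kl}(U^2)_{kl}\hat a_k^\dag\hat a_l^\dag]$ acting on the optical vacuum. On the same chain, let a photon counter register exactly one photon in vertex $j$. As $r\to0$, the other vertices are left with one photon, with amplitudes proportional to $(U^2)_{jk}$. By (\ref{eq:chain}), it lies in $\cV=\{k\mid\abs{j-k}\geqslant d\}$ with probability $\ee^{-2\kappa(d-1)}$. The mean parity of $\cV$, which is proportional to $W'_\cV(0)$, tends to $1-2\ee^{-2\kappa(d-1)}$. Since $\kappa<1/\Lambda$, this is negative for all $d\leqslant1+\Lambda/3$.\\

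A computation requires many operations, and the factor $n$ in (\ref{eq:MainA}) can then be replaced by a sum in which remote photons hardly count. Let $n_j$ photons be subtracted from each vertex $j$ of an approximate graph state, at distance $d_j$ from $\cV$. The modes $f_j=Ue_j$ are orthonormal, and the normalised heralded vector $\Phi$ has at most $n_j$ quanta in $f_j$. Hence $\norm{\hat b(f_j)\Phi}^2\leqslant n_j$ and $\norm{\hat b(f_j)\hat b(f_k)\Phi}^2\leqslant n_jn_k$. We expand $\hat N=\sum_{jk}(f_j,P_\cV f_k)\,\hat b^\dag(f_j)\hat b(f_k)$, and use $\norm{P_\cV f_j}^2\leqslant\eta_{d_j}$ for the operated vertices. With $X=\sum_j(n_j\eta_{d_j})^{1/2}$, the Cauchy--Schwarz inequality gives $\<\hat N\>\leqslant X^2$, and likewise $\<\hat N(\hat N-1)\>\leqslant X^4$ for the normally ordered square. The first inequality in (\ref{eq:trace}) now leads to
\begin{equation}\label{eq:many}
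D\leqslant2\Big(\sum_j\sqrt{n_j\,\eta_{d_j}}\Big)^2.
\end{equation}
The same holds when all photons are added, with $f_j=U^\dag e_j$. On a lattice with bounded $n_j$ the sum converges exponentially. A finite region is thus shielded to a given accuracy by a buffer whose width is {\em independent of the total number of photons}.

In all these bounds, the distance is measured from the entire operated set. One might hope for more, namely that each new photon has a finite range whatever was done before. In ideal states this is true while the operated vertices form small, separate clusters: an operation that is more than two steps from $\cV$ and from all other operations can be omitted, as we see by including the latter in $\cV$. We now prove that it fails when the operated vertices percolate. The mechanism is a bosonic analogue of the Ising order that measurements induce in qubit states on decorated lattices \cite{Lee22,Zhu23}.

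Take two copies of the periodic $L\times L$ square lattice, with $L\geqslant4$ even, and join each site $k$ to its twin $\bar k$. Within each copy, replace every bond by $M=12$ paths of length two. Add one more vertex $j$, connected to a site $u$ and to $\bar u$. All degrees are at most $50$. We prepare the ideal graph state with a common squeezing $s\geqslant1$, and subtract one photon from the midpoint of every path. Our question is how one {\em further} subtraction, in $j$, affects a remote pair $\cV=\{v,\bar v\}$.

The wave function $\psi(x)\propto\exp(-\abs{x}^2/4s+ix^t\cA x/4)$ obeys $2\hat a_l\psi=[(1-1/s)x_l+i(\cA x)_l]\psi$. No two operated vertices are adjacent, so these factors simply multiply. We take the squared modulus, integrate over the operated vertices, and set $y=x/\sqrt s$. Before the last subtraction the two layers are independent, each with distribution
\begin{equation}\label{eq:ising}
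\frac{F(y)\,\Gamma({\rm d}y)}{\cal Z},\qquad F(y)=\prod_{\<kl\>}\big[c+(y_k+y_l)^2\big]^M.
\end{equation}
Here $\Gamma$ is the standard Gaussian measure on the $L^2$ sites, the product runs over the $2L^2$ bonds, and $c=(1-1/s)^2$. Photon addition gives $c=(1+1/s)^2$, and we only use $c\leqslant4$. The last subtraction multiplies the joint density by $c+(y_u+y_{\bar u})^2$. Let $\varsigma_k$ be the sign of $y_k$, and let brackets denote averages over (\ref{eq:ising}), which is even in $y$. The mean of the observable $\varsigma_v\varsigma_{\bar v}$ then changes from zero to
\begin{equation}\label{eq:delta}
\delta=\frac{2\<y_u\varsigma_v\>^2}{c+2\<y_u^2\>}.
\end{equation}

To bound $\delta$, we first estimate ${\cal Z}$. Restricting to $y>0$ and using $(y_k+y_l)^2\geqslant4y_ky_l$, we find
\begin{equation}\label{eq:Z}
{\cal Z}^{1/L^2}\geqslant\frac{4^{2M}}{\sqrt{2\pi}}\int_0^\infty y^{4M}\ee^{-y^2/2}{\rm d}y\geqslant\frac{\zeta}{\sqrt8},
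\end{equation}
with $\zeta=(16M/\ee)^{2M}$. The last step holds because the logarithm of the integrand has second derivative at least $-2$ beyond its maximum at $y=2\sqrt M$. Integration by parts gives $L^2\<y_u^2\>=L^2+\<\sum_ky_k\partial_k\ln F\>$, so $\<y_u^2\>\leqslant1+4M=49$. Positivity of the relative entropy between (\ref{eq:ising}) and $\Gamma$, followed by Jensen's inequality, gives
\begin{equation*}
\ln{\cal Z}\leqslant\<\ln F\>\leqslant4ML^2\ln\big(2+2\<\abs{y_u}\>\big).
\end{equation*}
With (\ref{eq:Z}) this means $2+2\<\abs{y_u}\>\geqslant(192/\ee)^{1/2}\,8^{-1/96}>8$, so $\<\abs{y_u}\>>3$.

It remains to show that the signs are ordered. Call a plaquette {\em mixed} if its four signs are not all equal, and let $z^{L^2}$ be the probability that every plaquette is mixed. In that event, at least $L^2$ bonds join opposite signs. Every bond obeys $c+(y_k+y_l)^2\leqslant2(c+y_k^2+y_l^2)$, and for opposite signs the factor $2$ can be dropped. With $\theta=c/2+\abs{y}^2/L^2$, the inequality of arithmetic and geometric means yields
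\begin{equation*}
F^{1/L^2}\leqslant2^{-M}(4\theta)^{2M}\leqslant2^{-M}\,\ee\,\zeta\,\ee^{\beta\theta},\qquad\beta=\frac{M}{2M+1},
\end{equation*}
where the second step uses $\theta^{2M}\leqslant(2M/\beta\ee)^{2M}\ee^{\beta\theta}$. We integrate against $\Gamma$, use $\beta c/2\leqslant1$, and divide by (\ref{eq:Z}), to obtain
\begin{equation*}
z\leqslant2^{-M}\ee^2\sqrt{8(2M+1)}<1/39.
\end{equation*}
The measure (\ref{eq:ising}) has symmetric nearest-neighbour weights, and is therefore reflection positive about all lines of sites. For such measures, the chessboard estimate \cite{FILS78,Biskup09} states that any $n$ given plaquettes are all mixed with probability at most $z^n$.

The bonds that join opposite signs form closed cycles on the dual lattice, and a simple cycle of length $n$ visits $n$ mixed plaquettes. If $\varsigma_u\neq\varsigma_v$, some simple cycle encloses $u$ or $v$, or winds around the torus. There are at most $2n3^{n-1}$ candidates of length $n$ of the first kind. There are at most $2L^23^{n-1}$ of the second kind, which requires $n\geqslant L$. Together these are fewer than $6^n$, and $n\geqslant4$, so that
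\begin{equation*}
{\rm Prob}(\varsigma_u\neq\varsigma_v)\leqslant\sum_{n\geqslant4}(6/39)^n<10^{-3}.
\end{equation*}
By the Cauchy--Schwarz inequality, $\<y_u\varsigma_v\>\geqslant\<\abs{y_u}\>-2(49\cdot10^{-3})^{1/2}>5/2$. Then (\ref{eq:delta}) gives $\delta>0.12$, and the trace distance caused by the last subtraction satisfies
\begin{equation}\label{eq:infinite}
D\geqslant\delta/2>1/20\qquad\text{for all $L$, $v$, and $s$.}
\end{equation}
Hence, {\em once extensively many photons have been subtracted, a single further photon can change the state of two vertices by a fixed amount at arbitrarily large distance.}\\

{\em In summary}, the quanta created by a heralded operation reach a remote region through a loss channel, whose transmission is controlled by the graph. For approximate graph states we determined the largest possible transmission (\ref{eq:etad}). It leads to the exponential bounds and the finite range of Wigner negativity in (\ref{eq:Main}), and to the bound (\ref{eq:many}) for any number of subtracted photons. For ideal graph states, the two-step rule of \cite{W18} holds for every heralded operation, and only its first step can carry quantum non-Gaussianity (\ref{eq:ideal}). No rule of this kind holds for one photon on top of an arbitrary pattern of earlier subtractions (\ref{eq:infinite}).

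{\em As a perspective}, these results indicate how to space non-Gaussian operations in states produced by linear optics, where the relevant length is $1/\kappa\approx\Lambda$ and cannot be shortened by stronger squeezing. For other Gaussian sources, including unequally squeezed ones, $\eta$ follows from the measured covariance matrix through (\ref{eq:h}), and (\ref{eq:trace}--\ref{eq:wigner}) apply unchanged. The example behind (\ref{eq:infinite}) is a proof of principle: we have not optimised its degree, and its heralding probability is exponentially small in the size of the lattice. Whether the same order appears on the plain square lattice, and at which density of subtracted photons it sets in, remain open questions.

\end{document}
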